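\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[A short proof for random subset sums]{A short proof for an Erd\H{o}s problem on random subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(N)$ be the number of random elements needed for their subset sums to cover an abelian group of order $N$ with probability at least $\frac12$. Erd\H{o}s and R\'enyi showed that $f(N)\le \log_2N+\log_2\log N+O(1)$. Confirming a conjecture of Erd\H{o}s, Ma and Tang recently proved that $f(p)\ge\log_2p+(\frac12+o(1))\log_2\log p$ for primes $p$. We give a short, elementary proof of their theorem. The same proof removes the factor $\frac12$ and shows that
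\[
f(p)=\log_2p+\log_2\log p+O(1).
\]
\end{abstract}

\maketitle

\section{Introduction}

For a subset $A$ of a finite abelian group $G$, let $\Sigma(A)$ be the set of all sums of subsets of $A$, including the empty sum $0$. Let $f(N)$ be the smallest $k$ such that $\PP(\Sigma(A)=G)\ge\frac12$ whenever $|G|=N$ and $A$ is chosen uniformly among the $k$-element subsets of $G$. Counting subsets gives $f(N)\ge\log_2N$, and in 1965 Erd\H{o}s and R\'enyi~\cite[Theorem~2]{ErRe65} obtained
\begin{equation}\label{eq:ER}
f(N)\le\log_2N+\log_2\log N+O(1).
\end{equation}
Erd\H{o}s~\cite[p.~127]{Er73} conjectured that a term of order $\log\log N$ is necessary here; see also~\cite{EP543}. Ma and Tang proved this in the following form.

\begin{theorem}[{\cite[Theorem~1.2]{MaTa26}}]\label{thm:MT}
Let $0<c<\frac1{2\log2}$ be fixed. For a prime $p$, put $k=\lfloor\log_2p+c\log\log p\rfloor$ and choose a $k$-element set $A\subseteq\F_p$ uniformly at random. Then $\PP(\Sigma(A)=\F_p)\to0$ as $p\to\infty$.
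\end{theorem}

Our purpose is to give a simpler proof. It yields the following stronger statement at no extra cost.

\begin{theorem}\label{thm:main}
Let $p$ be a sufficiently large prime, and suppose that $2^k\le\frac1{200}\,p\log p$. Then a uniformly random $k$-element set $A\subseteq\F_p$ satisfies
\[
\PP\bigl(\Sigma(A)=\F_p\bigr)\le12\,p^{-1/100}.
\]
\end{theorem}

In Theorem~\ref{thm:MT} we have $2^k\le p(\log p)^{c\log2}$. Hence Theorem~\ref{thm:main} implies Theorem~\ref{thm:MT}, and extends it to every $c<\frac1{\log2}$. It also gives $2^{f(p)}>\frac1{200}\,p\log p$ for large $p$, which matches~\eqref{eq:ER}.

\begin{corollary}\label{cor:f}
For primes $p$, we have $f(p)=\log_2p+\log_2\log p+O(1)$.
\end{corollary}

\subsection{Proof overview and comparison with earlier work}

Write $\lambda=2^k/p$. If the $2^k$ subset sums were independent, they would miss a proportion of about $e^{-\lambda}$ of the group. Erd\H{o}s and Hall~\cite{ErHa78} confirmed this prediction for $\lambda$ of constant order. They also showed that some element is missed, with high probability, as long as $\lambda$ is below a small multiple of $\log\log p$.

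Ma and Tang~\cite{MaTa26} reach $\lambda=(\log p)^{\alpha}$ for every $\alpha<\frac12$. They estimate the probability that one or two given elements are missed, using Bonferroni's inequalities and factorial moments of growing order $r$. For this they compare ranks over $\mathbb Q$ and $\F_p$ and bound the contribution of the linear systems of each rank. Their count of the dependent systems loses a factor $2^{r^2}$, which is the source of the exponent $\frac12$.

We keep their outer framework of independent samples and a second moment, and change two things. First, one more random element squares the proportion of missed elements on average. The second moment for $k$ elements is therefore \emph{equal} to the first moment for $k+1$ elements, and no two-point estimate is needed. Second, we apply inclusion--exclusion only to \emph{good} families of subset sums, which remain independent when any further sum is added. Both the main term and the error term then involve independent equations only. There are no factorial moments, no truncation level and no dependent systems. All that remains is one count showing that most small families are good.

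The tools themselves have classical sources. The squaring identity is the averaging step behind the upper bound of Erd\H{o}s and R\'enyi~\cite{ErRe65}. Restricting inclusion--exclusion to a family closed under taking subsets, and cancelling terms in pairs, is the idea of Brun's sieve (see~\cite[Chapter~6]{FrIw10}); it also appears in the work of Naiman and Wynn~\cite{NaWy97} and Dohmen~\cite{Do03}. Lemma~\ref{lem:count} is a crude finite-field version of Odlyzko's theorem~\cite{Od88} on the span of random $\pm1$ vectors, proved in the spirit of his argument. The factor $\frac34$ in its proof is also used in~\cite[Lemma~2.3]{MaTa26}. Our proof of Theorem~\ref{thm:main} does not rely on any of these results.

\subsection{Paper organization}
Section~\ref{sec:prelim} defines good sets and proves two lemmas about them. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from a first-moment estimate and then proves that estimate. Section~\ref{sec:remarks} discusses other groups and an open problem.

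\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms without a subscript are natural, $p$ is an odd prime, and all linear algebra is over $\F_p$. We regard the cube $Q:=\{0,1\}^k$ as a subset of $\F_p^k$. A set $J\subseteq Q$ is \emph{affinely independent} if the vectors $(v,1)$, $v\in J$, are linearly independent.

Call $I\subseteq Q$ \emph{bad} if some linear combination $\sum_{v\in I}c_vv$ with at least two nonzero coefficients lies in $Q$, and \emph{good} otherwise. The empty set is good, and so is every subset of a good set.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:indep}
If $I$ is good, then $I$ is affinely independent, and so is $I\cup\{z\}$ for every $z\in Q$.
\end{lemma}

\begin{proof}
Suppose that $I\cup\{z\}$ satisfies a nontrivial relation $\sum c_v(v,1)=0$. As the points are distinct, at least three coefficients are nonzero. Solve for $z$ if $c_z\ne0$, and for any $v$ with $c_v\ne0$ otherwise. This writes a point of $Q$ as a combination of members of $I$ with at least two nonzero coefficients, a contradiction.
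\end{proof}

\begin{lemma}\label{lem:count}
For every $r\ge0$, the number of bad $r$-element subsets of $Q$ is at most $(7/8)^k\,(16\cdot2^k)^r/r!$.
\end{lemma}

\begin{proof}
For each ordering $v_1,\dots,v_r$ of a bad set, choose $w=\sum c_iv_i\in Q$ with at least two $c_i\ne0$, and form the $(r+1)\times k$ matrix with rows $v_1,\dots,v_r,w$. It suffices to show that at most $(7/8)^k(16\cdot2^k)^r$ matrices arise.

The column space $W$ of such a matrix lies in the hyperplane $y_{r+1}=\sum_{i\le r}c_iy_i$. Hence $d:=\dim W\le r$. Moreover,
\begin{equation}\label{eq:34}
\bigl|W\cap\{0,1\}^{r+1}\bigr|\le\tfrac34\,2^r.
\end{equation}
Indeed, say $c_1,c_2\ne0$, and fix $y_3,\dots,y_r$. Since $p$ is odd, the set $\{0,c_1,c_2,c_1+c_2\}$ has at least three elements. So at least one of the four choices of $(y_1,y_2)\in\{0,1\}^2$ forces $y_{r+1}\notin\{0,1\}$.

To specify the matrix, first give the positions and entries of $d$ columns that form a basis of $W$. This determines $W$, so by~\eqref{eq:34} each other column has at most $\frac342^r$ possibilities. Using $2^d\le16^r8^{-d}$ for $d\le r$, we find that the number of matrices is at most
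\begin{align*}
\sum_{d\le r}\binom kd\,2^{(r+1)d}\Bigl(\frac34\,2^r\Bigr)^{k-d}
&\le2^{rk}\,16^r\sum_{d=0}^k\binom kd\Bigl(\frac18\Bigr)^d\Bigl(\frac34\Bigr)^{k-d}\\
&=(16\cdot2^k)^r\Bigl(\frac78\Bigr)^k.\qedhere
\end{align*}
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

\subsection{Passing to independent samples}
Let $a_1,a_2,\dots$ be independent uniform elements of $\F_p$. Define the set of missed elements and its density by
\[
M_k:=\F_p\setminus\Bigl\{\sum_{i\in S}a_i:\ S\subseteq\{1,\dots,k\}\Bigr\},
\qquad u_k:=\frac{|M_k|}{p}.
\]
If $k=O(\log p)$ and $p$ is large, then $a_1,\dots,a_k$ are distinct with probability at least $1-\binom k2/p\ge\frac12$. Conditioned on this, they form a uniformly random $k$-element set. Thus the set $A$ in Theorem~\ref{thm:main} satisfies
\begin{equation}\label{eq:iid}
\PP\bigl(\Sigma(A)=\F_p\bigr)\le2\,\PP(u_k=0).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} via a first-moment estimate}
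We need only the mean of $u_k$.

\begin{proposition}\label{prop:mean}
For every odd prime $p$ and every $k\ge1$, with $\lambda=2^k/p$,
\[
\bigl|\E u_k-(1-1/p)^{2^k}\bigr|\le2\,(7/8)^ke^{16\lambda}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:mean}]
We may assume $2^k\ge p$, since $|\Sigma(A)|\le2^k$. Observe that $M_{k+1}=M_k\cap(M_k+a_{k+1})$. Given $a_1,\dots,a_k$, each element of $M_k$ lies in $M_k+a_{k+1}$ with probability $u_k$. Therefore
\[
\E u_k^2=\E u_{k+1}.
\]
Put $q:=(1-1/p)^{2^k}\ge e^{-2\lambda}$ and $\delta:=(7/8)^ke^{32\lambda}$. Proposition~\ref{prop:mean}, applied to $k$ and to $k+1$, gives $|\E u_k-q|\le2\delta$ and $|\E u_k^2-q^2|\le2\delta$. Hence
\[
\E(u_k-q)^2=(\E u_k^2-q^2)-2q(\E u_k-q)\le6\delta,
\]
and Markov's inequality yields
\[
\PP(u_k=0)\le6\delta/q^2\le6\,(7/8)^ke^{36\lambda}.
\]
Now $(7/8)^k\le p^{-0.19}$, because $k\ge\log_2p$ and $\log_2(8/7)>0.19$. Also $e^{36\lambda}\le p^{0.18}$, because $\lambda\le\frac1{200}\log p$. The theorem follows from~\eqref{eq:iid}.
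\end{proof}

\subsection{Proof of Proposition~\ref{prop:mean}}
Write $a=(a_1,\dots,a_k)$, let $x\in\F_p$ be uniform and independent of $a$, and set
\[
Z:=\{v\in Q:\ a\cdot v=x\}.
\]
Then $\E u_k=\PP(Z=\varnothing)$. If $J\subseteq Q$ is affinely independent, then the linear forms $a\cdot v-x$ ($v\in J$) in the variables $(a,x)$ are linearly independent, so
\begin{equation}\label{eq:prob}
\PP(J\subseteq Z)=p^{-|J|}.
\end{equation}

We claim that, for every outcome,
\begin{equation}\label{eq:sieve}
\Bigl|\ind_{\{Z=\varnothing\}}-\sum_{\substack{I\subseteq Z\\ I\text{ good}}}(-1)^{|I|}\Bigr|
\le\#\{J\subseteq Z:\ J\text{ bad and affinely independent}\}.
\end{equation}
If $Z=\varnothing$, the left side is zero. Otherwise fix $z\in Z$. Each good set $I\subseteq Z$ containing $z$ cancels against the good set $I\setminus\{z\}$. The surviving terms come from the good sets $I\subseteq Z\setminus\{z\}$ for which $I\cup\{z\}$ is bad. These sets $I\cup\{z\}$ are distinct, and they are affinely independent by Lemma~\ref{lem:indep}. This proves~\eqref{eq:sieve}.

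Every set occurring in~\eqref{eq:sieve} is affinely independent, so we can take expectations using~\eqref{eq:prob}. We get
\[
\Bigl|\E u_k-\sum_{I\text{ good}}(-1/p)^{|I|}\Bigr|\le\Delta,
\qquad\text{where}\quad\Delta:=\sum_{J\text{ bad}}p^{-|J|}.
\]
Extending the sum over good $I$ to all $I\subseteq Q$ changes it by at most $\Delta$, and turns it into $(1-1/p)^{2^k}$ by the binomial theorem. Finally, Lemma~\ref{lem:count} gives
\[
\Delta\le(7/8)^k\sum_{r\ge0}\frac{(16\lambda)^r}{r!}=(7/8)^ke^{16\lambda}.
\]
The proposition follows.\qed

\section{Concluding Remarks}\label{sec:remarks}

Ma and Tang~\cite[Problem~4.1]{MaTa26} asked for the value of
\[
c_*:=\limsup_{N\to\infty}\frac{f(N)-\log_2N}{\log\log N}.
\]
Corollary~\ref{cor:f} and~\eqref{eq:ER} show that $c_*=1/\log2$.

Theorem~\ref{thm:main} remains true for every abelian group $G$ of large odd order $N$, with $N$ in place of $p$. To see this, call a set good, or affinely independent, if it is so modulo every prime $\ell\mid N$. There are at most $\log N$ such primes, so the bound in Lemma~\ref{lem:count} grows by at most this factor. The strict inequality $\log_2(8/7)>0.19$ absorbs the loss. If $J$ is affinely independent, then for each $\ell\mid N$ the matrix of the homomorphism $(a,x)\mapsto(a\cdot v-x)_{v\in J}$ has a $|J|\times|J|$ minor coprime to $\ell$. This homomorphism $G^{k+1}\to G^J$ is thus onto on every Sylow subgroup, which gives~\eqref{eq:prob}. The rest of the proof is unchanged. Some restriction on $G$ is necessary: in $(\mathbb Z/2\mathbb Z)^d$ the set $\Sigma(A)$ is the span of $A$, and $d+O(1)$ random elements suffice.

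We have not optimized the constant $\frac1{200}$. The expected number of missed elements under full independence is about $pe^{-\lambda}$, which suggests the following question.

\begin{problem}
Fix $\varepsilon>0$. Does $\PP(\Sigma(A)=\F_p)$ tend to $0$ when $2^k\le(1-\varepsilon)p\log p$, and to $1$ when $2^k\ge(1+\varepsilon)p\log p$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{EP543}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#543}, \url{https://www.erdosproblems.com/543}.

\bibitem{Do03}
K.~Dohmen, \emph{Improved Bonferroni Inequalities via Abstract Tubes}, Lecture Notes in Math. 1826, Springer, Berlin, 2003.

\bibitem{Er73}
P.~Erd\H{o}s, \emph{Problems and results on combinatorial number theory}, in: A Survey of Combinatorial Theory, North-Holland, Amsterdam, 1973, 117--138.

\bibitem{ErHa78}
P.~Erd\H{o}s and R.~R. Hall, \emph{Some new results in probabilistic group theory}, Comment. Math. Helv. \textbf{53} (1978), 448--457.

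\bibitem{ErRe65}
P.~Erd\H{o}s and A.~R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. \textbf{14} (1965), 127--138.

\bibitem{FrIw10}
J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc. Colloq. Publ. 57, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{MaTa26}
J.~Ma and Q.~Tang, \emph{An Erd\H{o}s problem on random subset sums in finite abelian groups}, arXiv:2602.05768, 2026.

\bibitem{NaWy97}
D.~Q. Naiman and H.~P. Wynn, \emph{Abstract tubes, improved inclusion-exclusion identities and inequalities and importance sampling}, Ann. Statist. \textbf{25} (1997), 1954--1983.

\bibitem{Od88}
A.~M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\end{thebibliography}

\end{document}
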